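\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\td}{\mathrm{td}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Todd}{\mathrm{Todd}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stokes' formula and Euler-Maclaurin formulae]{Stokes' formula and Euler-Maclaurin formulae\\ with coherent sheaf coefficients}
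\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Euler-Maclaurin formulae with equivariant coherent sheaf coefficients of Cappell, Maxim, Sch\"urmann and Shaneson. Exponential integrals over the faces of a polytope satisfy the same recursion as the equivariant classes of the orbit closures in its toric variety. One induction on the dimension of a face therefore turns the equivariant Hirzebruch-Riemann-Roch formula into the Euler-Maclaurin formula of Cappell-Shaneson type. The argument needs no localization theorem, no Riemann sums and no calculation of a Todd class, and it applies also to non-simple lattice polytopes. For simple polytopes we obtain from the same induction the formulae via polytope dilation, including the existence of convergent operators. We also treat the local formulae for tangent cones.
\end{abstract}

\maketitle
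\tableofcontents

\section{Introduction}

The classical formula of Euler and Maclaurin recovers the sum of a polynomial over the integers in an interval from its integral and its derivatives at the two endpoints. In higher dimensions one replaces the interval by a lattice polytope $P$, and asks for an expression of the sum over the lattice points of $P$ in terms of integrals. For the constant function $1$ this is the problem of counting lattice points, which Danilov \cite{D} related to the Todd class of the toric variety of $P$.

Two kinds of answers are known. Those of Khovanskii-Pukhlikov \cite{KP}, Brion-Vergne \cite{BrV1,BrV2} and Guillemin \cite{G} move the facets of $P$ and differentiate the resulting integrals. That of Cappell-Shaneson \cite{CS,S} keeps $P$ fixed and integrates derivatives of the function over all faces. The two are compared in \cite{KSW}. Formulae of the second kind with locally defined operators were constructed in \cite{BeV1,GP,FP}.

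Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS} proved that both kinds of formulae hold with coefficients in an arbitrary equivariant coherent sheaf, the classical case being that of the structure sheaf. The aim of this paper is a simpler proof of their three main Euler-Maclaurin theorems \cite[Thms.~1.3, 1.5, 1.6]{CMSS}. We fix notation, state the results, and then compare the proof with earlier ones.

\subsection{Notation}
Let $M\simeq\bZ^n$ be the character lattice of a torus $\bT$, with dual lattice $N$. Let
\[
P=\{m\in M_\bR \mid \pr{m}{u_\rho}+c_\rho\geq 0 \text{ for all } \rho\in\Sigma(1)\}
\]
be a full-dimensional lattice polytope, with inner normal fan $\Sigma$, primitive ray generators $u_\rho$, toric variety $X$ and ample Cartier divisor $D=D_P=\sum_\rho c_\rho D_\rho$. A nonempty face $E\preceq P$ has a cone $\sigma_E\in\Sigma$ and an orbit closure $V_E\subset X$. Lebesgue measure on $E$ is normalized by the lattice $M_E=M\cap\sigma_E^\perp$. A vertex $v$ gives a fixed point $i_v\colon\{x_v\}\hookrightarrow X$ with invariant affine neighborhood $U_v$.

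We keep the sign conventions of \cite{CMSS}. Put $s(m)=-c_1^\bT(\bC_{\chi^m})$, extended linearly to $M_\bR$. Fix a basis $m_1,\dots,m_n$ of $M$, let $\partial_i$ be the derivative on $M_\bR$ along $m_i$, and put $t_i=s(m_i)$. The completed equivariant cohomology of a point is $\widehat\Lambda=\bQ[[t_1,\dots,t_n]]$. We always read its elements as power series in $z\in N_\bC$, through
\[
s(m)=\pr{m}{z},\qquad t_i=z_i:=\pr{m_i}{z}.
\]
For a class $[\cF]\in K_0^\bT(X)$ of equivariant coherent sheaves, write $\cF(D)=\cO_X(D)\otimes\cF$ and
\[
\mu_\cF(m)=\sum_{i=0}^n(-1)^i\dim_\bC H^i(X;\cF)_{\chi^{-m}},\qquad
\chi^\bT(X,\cF)=\sum_{m\in M}\mu_\cF(m)\,e^{\pr{m}{z}}.
\]
The subscript denotes an eigenspace, and the last sum is finite. The torus acts on functions by $(\tau\cdot\varphi)(x)=\varphi(\tau^{-1}x)$, so the function $\chi^m$ lies in the $\chi^{-m}$-eigenspace. Finally, $\td_*^\bT([\cF])\in\widehat H_*^\bT(X;\bQ)$ is the equivariant Todd class of \cite{EG}, in completed equivariant homology. Classes of subvarieties and divisors are equivariant unless we say otherwise.

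\subsection{Euler-Maclaurin formulae of Cappell-Shaneson type}
The Todd class can always be expanded as
\begin{equation}\label{expansion}
\td_*^\bT([\cF])=\sum_{E\preceq P}p_E(t)\,[V_E],\qquad p_E\in\widehat\Lambda;
\end{equation}
see Subsection \ref{orbits}. For simple $P$, the first assertion below is \cite[Thm.~1.6]{CMSS}.

\begin{thm}\label{faces}
Let $P$ be any full-dimensional lattice polytope and let $[\cF]\in K_0^\bT(X)$. For every expansion \eqref{expansion} and every polynomial $f$ on $M_\bR$,
\begin{equation}\label{EMfaces}
\sum_{E\preceq P}\int_E\big(p_E(\partial)f\big)(m)\,dm=\sum_{m\in M}\mu_{\cF(D)}(m)\,f(m).
\end{equation}
If the $p_E$ are convergent, the same holds for $f(m)e^{\pr{m}{z}}$ in place of $f(m)$, for small $z\in N_\bC$.
\end{thm}

\subsection{Euler-Maclaurin formulae via polytope dilation}
Now let $P$ be simple. We identify rational homology and cohomology by Poincar\'e duality and put $F_\rho=[D_\rho]$. For small $h\in\bR^{\Sigma(1)}$, let $P(h)$ be obtained from $P$ by replacing $c_\rho$ with $c_\rho+h_\rho$. A power series $p(t,x)=\sum p_{\alpha\beta}t^\alpha x^\beta$ in the $t_i$ and in variables $x_\rho$, $\rho\in\Sigma(1)$, acts by
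\begin{equation}\label{operator}
p(\partial,\partial_h)\Big(\int_{P(h)}\varphi\,dm\Big)_{|h=0}
:=\sum_{\alpha,\beta}p_{\alpha\beta}\,\partial_h^\beta\Big(\int_{P(h)}\partial^\alpha\varphi\,dm\Big)_{|h=0}.
\end{equation}
The next statement contains \cite[Thm.~1.5]{CMSS} and the global part of \cite[Thm.~1.3]{CMSS}.

\begin{thm}\label{dilation}
Let $P$ be simple, $[\cF]\in K_0^\bT(X)$, and let $p\in\bQ[[t,x]]$ satisfy $p(t,F)=\td_*^\bT([\cF])$. Consider the identity
\begin{equation}\label{EMdilation}
p(\partial,\partial_h)\Big(\int_{P(h)}f(m)e^{\pr{m}{z}}\,dm\Big)_{|h=0}
=\sum_{m\in M}\mu_{\cF(D)}(m)\,f(m)e^{\pr{m}{z}},
\end{equation}
where $f$ is a polynomial on $M_\bR$.
\begin{enumerate}
\item[(a)] It holds at $z=0$, where the left side is a finite sum.
\item[(b)] If $p$ is convergent, it holds on a neighborhood of $z=0$ independent of $f$, and the left side converges there absolutely and uniformly.
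\item[(c)] For every $[\cF]$, one can choose $p$ convergent and independent of $t$. One can also choose the $p_E$ in \eqref{expansion} convergent.
\end{enumerate}
\end{thm}

For a vertex $v$, let $\Tan(P,v)(h)$ be the cone defined by those inequalities of $P(h)$ with $\rho\in\sigma_v(1)$. Let $\mult(\sigma)$ be the multiplicity of a simplicial cone, and put
\[
\Eu(x_v)=\mult(\sigma_v)\prod_{\rho\in\sigma_v(1)}i_v^*F_\rho .
\]
After inverting the $s(m)$, $0\neq m\in M$, every class $\gamma$ can be written uniquely as $\sum_v\gamma_{x_v}[x_v]$; see Subsection \ref{cones}. The local part of \cite[Thm.~1.3]{CMSS} consists of the first two equalities below.

\begin{thm}\label{local}
Let $P$ be simple, and let $p(x)$ be a convergent series with $p(F)=\td_*^\bT([\cF])$. For small $z$ with $-\mathrm{Re}\,z\in\Int(\sigma_v)$,
\begin{align*}
p(\partial_h)\Big(\int_{\Tan(P,v)(h)}e^{\pr{m}{z}}\,dm\Big)_{|h=0}
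&=e^{\pr{v}{z}}\,\frac{i_v^*p(F)}{\Eu(x_v)}
=e^{\pr{v}{z}}\,\td_*^\bT([\cF])_{x_v}\\
&=\sum_{m\in M}\dim_\bC H^0(U_v;\cF(D))_{\chi^{-m}}\,e^{\pr{m}{z}}.
\end{align*}
\end{thm}

\subsection{The method and earlier work}
Theorems \ref{faces} and \ref{dilation} rest on the identity
\begin{equation}\label{DHintro}
\int_X e^{[D]}\cap[V_E]=\int_E e^{\pr{m}{z}}\,dm .
\end{equation}
It is a toric form of the Duistermaat-Heckman theorem \cite{DH} and is not new, but we do not quote it. We prove it in a few lines, by observing that the divisor of a character on $V_E$ and Stokes' formula on $E$ give the same recursion for the two sides.

In \cite{CMSS}, following \cite{BrV2}, the integral over $P(h)$ is computed as a limit of Riemann sums. This uses fixed point localization and an explicit formula for the Todd class, obtained from the Cox construction and the Lefschetz-Riemann-Roch theorem, or from Molien's formula. The calculation is repeated for the dilated faces, and the formula of Cappell-Shaneson type is deduced last. None of these steps occurs in our proof of Theorem \ref{faces}, which is why $P$ need not be simple. As in \cite{CMSS}, we take as given the transformation $\td_*^\bT$ in the statement, with its covariance and module property. The existence of convergent operators, derived in \cite{CMSS} from the Todd classes of generators of $K_0^\bT(X)$, follows here from Cramer's rule.

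The closest earlier argument is due to Berline and Vergne \cite[Lem.~19]{BeV2}. They match the same two recursions on \emph{tangent cones}, in order to express $[V_E]$ by fixed points in localized homology. They also point out, as do Fischer and Pommersheim \cite{FP}, that Riemann-Roch links expansions of $\td_*^\bT([\cO_X])$ to Euler-Maclaurin formulae. One could derive \eqref{DHintro} from their lemma together with Brion's vertex formula for exponential integrals \cite{Br1}, which Barvinok \cite{Ba} proved using Stokes' formula. We instead run the induction once, on the compact faces, after pushing forward to a point. This removes the cones, the poles and the vertex formula. A related identity for toric bundles is proved by a different, double induction in \cite{HKM}.

Section \ref{prelim} lists the background. Theorem \ref{faces} is proved in Section \ref{secfaces}, and Theorems \ref{dilation} and \ref{local} in Section \ref{secdilation}. Section \ref{examples}, on which these proofs do not depend, recovers the explicit classical operators.

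\section{Preliminaries}\label{prelim}

This section states the standard facts that we use. Those of Subsection \ref{simple} are not needed for Theorem \ref{faces}.

\subsection{Equivariant Hirzebruch-Riemann-Roch}
Let $\int_X\colon\widehat H_*^\bT(X;\bQ)\to\widehat\Lambda$ be the pushforward to a point; it is $\widehat\Lambda$-linear. By \cite[Thm.~3.1]{EG}, $\td_*^\bT$ commutes with proper pushforward, and turns the tensor product with a vector bundle into the cap product with its Chern character. On a point it is the Chern character. Hence, for every invariant Cartier divisor $D'$, with $[D']=c_1^\bT(\cO_X(D'))$,
\begin{equation}\label{HRR}
\chi^\bT(X,\cF(D'))=\int_X e^{[D']}\cap\td_*^\bT([\cF]).
\end{equation}

\subsection{Classes of orbit closures}\label{orbits}
The equivariant Chow group of a $\bT$-variety is generated over $\bZ[t]$ by the classes of invariant subvarieties \cite[Thm.~2.1]{Br2}. Since $\td_*^\bT$ factors through the completed rational Chow group, applying this in each degree gives an expansion \eqref{expansion}.

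For a facet $E'$ of a face $E$, let $u_{E',E}\in\mathrm{Hom}(M_E,\bZ)$ be its primitive inward normal. For $m_0\in M_E$, the rational function $\chi^{m_0}$ on the toric variety $V_E$ has divisor $\sum_{E'}\pr{m_0}{u_{E',E}}V_{E'}$ \cite[Prop.~4.1.2]{CLS}. This function is an invariant rational section of $V_E\times\bC_{\chi^{m_0}}$, a line bundle with first Chern class $-s(m_0)$. Thus
\begin{equation}\label{div}
s(m_0)\,[V_E]=-\sum_{E'\text{ facet of }E}\pr{m_0}{u_{E',E}}\,[V_{E'}],\qquad m_0\in M_E .
\end{equation}
On $U_v$ the sheaf $\cO_X(D)$ is generated by $\chi^v$. Its fiber at $x_v$ is therefore $\bC_{\chi^{-v}}$, and
\begin{equation}\label{vertex}
i_v^*[D]=s(v).
\end{equation}

\subsection{Simple polytopes}\label{simple}
Let $P$ be simple. For the following facts see \cite[Sects.~12.4, 12.5]{CLS} and \cite[Sect.~3]{BrV2}. The variety $X$ satisfies ordinary and equivariant Poincar\'e duality over $\bQ$, and
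\begin{equation}\label{product}
[V_E]=\mult(\sigma_E)\prod_{\rho\in\sigma_E(1)}F_\rho,\qquad s(m)=-\sum_\rho\pr{m}{u_\rho}F_\rho .
\end{equation}
The second relation is \eqref{div} for $E=P$. A product of $F_\rho$'s vanishes if the rays do not lie in a common cone. The non-equivariant classes of the $V_E$ span $H^*(X;\bQ)$. If those of $V_{E_1},\dots,V_{E_b}$ form a basis, then by the Leray-Hirsch theorem $[V_{E_1}],\dots,[V_{E_b}]$ form a $\widehat\Lambda$-basis of $\widehat H^*_\bT(X;\bQ)$.

For a vertex $v$, let $(w_{v,\rho})_{\rho\in\sigma_v(1)}$ be the basis of $M_\bQ$ dual to $(u_\rho)_{\rho\in\sigma_v(1)}$, and put $w_{v,\rho}=0$ for the other rays. For small $h$, the polytope $P(h)$ has normal fan $\Sigma$ and vertices $v(h)=v-\sum_\rho h_\rho w_{v,\rho}$. If $kD_\rho$ is Cartier, its sheaf is generated on $U_v$ by $\chi^{-kw_{v,\rho}}$. So, as in \eqref{vertex},
\begin{equation}\label{vertexh}
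i_v^*F_\rho=-s(w_{v,\rho}),\qquad i_v^*\Big([D]+\sum_\rho h_\rho F_\rho\Big)=s(v(h)).
\end{equation}

\section{Euler-Maclaurin formulae via Stokes' formula}\label{secfaces}

In this section $P$ is any full-dimensional lattice polytope. We prove \eqref{DHintro}, in a form that also covers dilated polytopes, and deduce Theorem \ref{faces}. If $Q\subset M_\bR$ is a polytope with normal fan $\Sigma$, we write $E_Q$ for its face corresponding to $E\preceq P$.

\begin{prop}\label{key}
Let $Q\subset M_\bR$ be a polytope with normal fan $\Sigma$, and let $\delta\in H^2_\bT(X;\bR)$ satisfy $i_v^*\delta=s(v_Q)$ for all vertices $v$. Then, for every face $E$,
\[
\int_X e^\delta\cap[V_E]=\int_{E_Q}e^{\pr{m}{z}}\,dm\qquad\text{in }\bR[[z_1,\dots,z_n]].
\]
\end{prop}

\begin{proof}
Denote the two sides by $I_E$ and $J_E$. We use induction on $\dim E$. For a vertex $v$, both equal $e^{\pr{v_Q}{z}}$. If $\dim E>0$, choose $0\neq m_0\in M_E$. Then
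\[
\pr{m_0}{z}\,I_E=-\sum_{E'}\pr{m_0}{u_{E',E}}\,I_{E'},\qquad
\pr{m_0}{z}\,J_E=-\sum_{E'}\pr{m_0}{u_{E',E}}\,J_{E'},
\]
where $E'$ runs over the facets of $E$. The first equation follows from \eqref{div}. The second is Stokes' formula for the vector field $e^{\pr{m}{z}}m_0$ on $E_Q$. Indeed, declare a basis of $M_E$ orthonormal. A facet with primitive inward normal $u$ then has outward unit normal $-u/|u|$, and its Euclidean measure is $|u|$ times its lattice measure.

The right sides agree by induction. Since $\pr{m_0}{z}$ is not a zero divisor, $I_E=J_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Insert \eqref{expansion} into \eqref{HRR}. By \eqref{vertex}, Proposition \ref{key} applies to $Q=P$ and $\delta=[D]$, and gives
\begin{equation}\label{exponential}
\sum_{m\in M}\mu_{\cF(D)}(m)\,e^{\pr{m}{z}}=\sum_{E\preceq P}p_E(z)\int_E e^{\pr{m}{z}}\,dm .
\end{equation}
Derivatives in $m$ and in $z$ commute, so
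\begin{equation}\label{commute}
f(\partial_z)\big(z^\alpha e^{\pr{m}{z}}\big)=f(\partial_z)\,\partial^\alpha e^{\pr{m}{z}}=\partial^\alpha\big(f(m)e^{\pr{m}{z}}\big).
\end{equation}
Applying $f(\partial_z)$ to \eqref{exponential} and taking the constant term gives \eqref{EMfaces}. If the $p_E$ converge, then \eqref{exponential} is an identity of holomorphic functions near $0$, and we may evaluate at any small $z$ instead.
\end{proof}

\section{Euler-Maclaurin formulae via polytope dilation}\label{secdilation}

From now on $P$ is simple. In Subsection \ref{global} we obtain parts (a) and (b) of Theorem \ref{dilation} by differentiating Proposition \ref{key} with respect to $h$. Part (c) is proved in Subsection \ref{convergent}, and Theorem \ref{local} in Subsection \ref{cones}.

\subsection{The global formula}\label{global}
Put $J(z,h)=\int_{P(h)}e^{\pr{m}{z}}\,dm$ and $|z|=\max_i|z_i|$.

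\begin{lem}\label{estimate}
For small $h$, the function $J$ agrees with an entire function of $(z,h)$. There is a constant $C\geq1$ such that, for all $\beta$ and all $0<\varepsilon\leq1$,
\[
|\partial_h^\beta J(z,0)|\leq C^{|\beta|+1}\varepsilon^{|\beta|-n}\qquad\text{for }|z|\leq\varepsilon .
\]
\end{lem}

\begin{proof}
Subdivide $P(h)$ barycentrically, using the average of the vertices of each face. The vertices $y_0(h),\dots,y_n(h)$ of each simplex are affine functions of $h$. So $J$ is a finite sum of integrals over the standard simplex of the form
\[
d(h)\int_{\Delta^n}\exp\Big(\sum_j\lambda_j\pr{y_j(h)}{z}\Big)\,d\lambda ,
\]
where the Jacobian $d(h)$ is a polynomial of degree at most $n$. These are entire functions. Expand $\partial_h^\beta$ by the Leibniz rule into $2^{|\beta|}$ terms. In a nonzero term, at least $|\beta|-n$ derivatives fall on the exponential. Each of them contributes a factor which is independent of $h$ and bounded by a fixed multiple of $|z|$.
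\end{proof}

\begin{proof}[Proof of Theorem \ref{dilation}(a),(b)]
By \eqref{vertexh} and Proposition \ref{key}, with $Q=P(h)$ and $E=P$,
\[
J(z,h)=\int_X e^{[D]+\sum_\rho h_\rho F_\rho}.
\]
In each degree in $z$, this is an identity of polynomials in $h$. Differentiating at $h=0$ and multiplying by $z^\alpha=t^\alpha$, we get
\[
z^\alpha\partial_h^\beta J(z,0)=\int_X e^{[D]}\,t^\alpha F^\beta .
\]
This series has no terms of degree less than $|\alpha|+|\beta|-n$. We may therefore sum formally, and \eqref{HRR} gives
\begin{equation}\label{series}
\sum_{\alpha,\beta}p_{\alpha\beta}\,z^\alpha\partial_h^\beta J(z,0)=\int_X e^{[D]}\,p(t,F)=\chi^\bT(X,\cF(D)).
\end{equation}
By \eqref{commute} and \eqref{operator}, formula \eqref{EMdilation} is the result of applying $f(\partial_z)$ term by term to \eqref{series}. At $z=0$ only the terms with $|\alpha|+|\beta|\leq n+\deg f$ contribute. This proves (a).

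If $p$ is convergent, then $|p_{\alpha\beta}|\leq B^{|\alpha|+|\beta|+1}$ for some $B\geq1$. Take $\varepsilon=1/(2BC)$. By Lemma \ref{estimate}, the terms on the left of \eqref{series} are bounded on $|z|\leq\varepsilon$ by $BC\varepsilon^{-n}2^{-|\alpha|-|\beta|}$. So \eqref{series} is an identity of holomorphic functions on $|z|<\varepsilon$. By Cauchy's estimates it can be differentiated term by term, with absolute and uniform convergence on $|z|\leq\varepsilon/2$. This proves (b).
\end{proof}

\subsection{Existence of convergent operators}\label{convergent}
We recover a class from its pairings with finitely many ample line bundles.

\begin{lem}\label{span}
The non-equivariant classes $e^{[D_Q]}$, where $Q$ runs over the lattice polytopes with normal fan $\Sigma$, span $H^*(X;\bQ)$.
\end{lem}

\begin{proof}
All classes in this proof are non-equivariant. Let $\ell$ be a linear form vanishing on every $e^{[D_Q]}$. The polynomial $\ell\big(e^{k([D]+\sum h_\rho F_\rho)}\big)$ in $(k,h)$ vanishes whenever $h$ is small and rational and $k>0$ is sufficiently divisible, as one sees by taking $Q=kP(h)$. Hence it is zero. Setting $k=1$ and differentiating at $h=0$ gives $\ell(e^{[D]}F^\beta)=0$ for all $\beta$. The $F^\beta$ span $H^*(X;\bQ)$ and $e^{[D]}$ is a unit, so $\ell=0$.
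\end{proof}

\begin{proof}[Proof of Theorem \ref{dilation}(c)]
Choose lattice polytopes $Q_1,\dots,Q_b$ and faces $E_1,\dots,E_b$ such that the $e^{[D_{Q_i}]}$ and the $[V_{E_j}]$ give two bases of $H^*(X;\bQ)$. By Proposition \ref{key}, the entries of the matrix
\[
A(z)=\Big(\int_X e^{[D_{Q_i}]}\cap[V_{E_j}]\Big)_{i,j}
\]
are entire functions. The matrix $A(0)$ is invertible by Poincar\'e duality. Any $\gamma\in\widehat H^*_\bT(X;\bQ)$ can be written as $\sum_jq_j[V_{E_j}]$ with $q_j\in\widehat\Lambda$, and then
\begin{equation}\label{cramer}
(q_j)_j=A(z)^{-1}\Big(\int_X e^{[D_{Q_i}]}\,\gamma\Big)_i .
\end{equation}
For $\gamma=\td_*^\bT([\cF])$, the entries of the last vector are finite sums of exponentials, by \eqref{HRR}. So the $q_j$ converge near $0$, which gives a convergent expansion \eqref{expansion}. Expressing $[V_{E_j}]$ and $t_i$ by the $F_\rho$ through \eqref{product} gives a convergent series $p(x)$.
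\end{proof}

\subsection{Tangent cones}\label{cones}
Invert the $s(m)$ with $0\neq m\in M$. By \eqref{div} and induction on $\dim E$, each $[V_E]$ becomes a combination of the $[x_v]$. So every class can be written as $\gamma=\sum_v\gamma_{x_v}[x_v]$. If a cohomology class $\eta$ is divisible by $\prod_{\rho\in\sigma_v(1)}F_\rho$, it restricts to zero at all fixed points other than $x_v$, by \eqref{vertexh}. Hence
\begin{equation}\label{isolate}
\int_X\eta\,\gamma=i_v^*\eta\cdot\gamma_{x_v}.
\end{equation}
Taking $\eta=[x_v]$ and using \eqref{product}, we find $\gamma_{x_v}=i_v^*\gamma/\Eu(x_v)$. In particular, the coefficients $\gamma_{x_v}$ are unique.

\begin{proof}[Proof of Theorem \ref{local}]
Products in this proof are over $\rho\in\sigma_v(1)$. The cone $\Tan(P,v)(h)$ has apex $v(h)$ and edge vectors $w_{v,\rho}$, which span a parallelepiped of volume $1/\mult(\sigma_v)$. By \eqref{vertexh},
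\[
\int_{\Tan(P,v)(h)}e^{\pr{m}{z}}\,dm=\frac{e^{\pr{v(h)}{z}}}{\mult(\sigma_v)\prod\pr{-w_{v,\rho}}{z}}
=\frac{e^{\pr{v}{z}}\,e^{\sum_\rho h_\rho i_v^*F_\rho}}{\Eu(x_v)} .
\]
For small $z$, the operator $p(\partial_h)$ multiplies this function by $i_v^*p(F)$. Together with the formula for $\gamma_{x_v}$, this proves the first two equalities.

For the third, we may assume that $\cF$ is a sheaf. Call the last series in the theorem $H(z)$. It converges absolutely, since $H^0(U_v;\cF(D))$ is a finitely generated graded $\bC[\sigma_v^\vee\cap M]$-module. Choose $k>0$ with all $kD_\rho$ Cartier, and form the Koszul complex
\[
\cK=\bigotimes_{\rho\in\sigma_v(1)}\big(\cO_X(-kD_\rho)\to\cO_X\big).
\]
The complex $\cK\otimes\cF(D)$ is exact away from $x_v$. Its Euler characteristic can therefore be computed from sections over the affine set $U_v$, and equals $\prod(1-e^{k\pr{w_{v,\rho}}{z}})\cdot H(z)$. By \eqref{HRR} and \eqref{isolate}, with $\eta=e^{[D]}\prod(1-e^{-kF_\rho})$, it also equals $\prod(1-e^{k\pr{w_{v,\rho}}{z}})\cdot e^{\pr{v}{z}}\,\td_*^\bT([\cF])_{x_v}$. Now cancel the product.
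\end{proof}

\section{Examples of Euler-Maclaurin formulae}\label{examples}

The theorems above hold for any representative of the Todd class. In Subsection \ref{toddop} we obtain the standard representative by a discrete version of the induction in Proposition \ref{key}. In Subsection \ref{special} we list the resulting classical formulae.

\subsection{The Todd operator}\label{toddop}
For a vertex $v$, let $G_v$ be the group of those $g\in(\bC^*)^{\Sigma(1)}$ with $g_\rho=1$ for $\rho\notin\sigma_v(1)$ and $\prod_\rho g_\rho^{\pr{m}{u_\rho}}=1$ for all $m\in M$. It is the character group of $\bZ^{\sigma_v(1)}/M$, and has order $\mult(\sigma_v)$. Put $G_\Sigma=\bigcup_vG_v$. For $a\in\bZ^{\Sigma(1)}$, let $D_a=\sum_\rho a_\rho D_\rho$ and
\[
\Todd_a(x)=\sum_{g\in G_\Sigma}\ \prod_{\rho\in\Sigma(1)}\frac{x_\rho\,(g_\rho e^{-x_\rho})^{-a_\rho}}{1-g_\rho e^{-x_\rho}} .
\]
This series is convergent. Its coefficients are rational because $G_\Sigma$ is Galois stable.

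The next formula is due to Brion-Vergne \cite{BrV2} for $a=0$; for general $a$ see \cite[Sect.~3.3]{CMSS}. The use of difference equations in this subject goes back to Dahmen-Micchelli \cite{DM}, and a similar recursion for shifted Todd operators is used by Lenz \cite{L}.

\begin{prop}\label{todd}
One has $\td_*^\bT([\cO_X(D_a)])=\Todd_a(F)$.
\end{prop}

\begin{proof}
Put $S(a)=\chi^\bT(X,\cO_X(D_a))$ and $R(a)=\int_X\Todd_a(F)$. Let $\nabla_\rho\Phi(a)=\Phi(a)-\Phi(a-e_\rho)$, with $e_\rho$ the unit vector, and let $\nabla_I=\prod_{\rho\in I}\nabla_\rho$ for $I\subset\Sigma(1)$. We claim that both $\Phi=S$ and $\Phi=R$ satisfy:
\begin{enumerate}
\item[(i)] $\Phi\big(a+(\pr{m}{u_\rho})_\rho\big)=e^{-s(m)}\Phi(a)$ for $m\in M$;
\item[(ii)] $\nabla_I\Phi=0$ if $I$ is contained in no $\sigma_v(1)$;
\item[(iii)] $\nabla_{\sigma_v(1)}\Phi(a)$ is $e^{s(v_a)}$ if $v_a:=-\sum_\rho a_\rho w_{v,\rho}$ lies in $M$, and is $0$ otherwise.
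\end{enumerate}

For $S$, use the \v Cech complex of the cover $(U_v)$. For a nonempty set $W$ of vertices, let $\sigma_W=\bigcap_{v\in W}\sigma_v$. The coefficient of $e^{s(m)}$ in $S(a)$ is
\[
\sum_W(-1)^{|W|-1}\prod_{\rho\in\sigma_W(1)}\mathbf 1\big[\pr{m}{u_\rho}+a_\rho\geq0\big].
\]
This gives (i). The operator $\nabla_I$ kills the term of $W$ unless $I\subset\sigma_W(1)$, which gives (ii). For $I=\sigma_v(1)$ only $W=\{v\}$ remains, and its inequalities become equalities, which gives (iii).

For $R$, property (i) follows from \eqref{product}. The operator $\nabla_I$ cancels the denominators indexed by $I$ and leaves the factor $\prod_{\rho\in I}F_\rho$, which gives (ii). For $I=\sigma_v(1)$ this factor is $[x_v]/|G_v|$. For $\rho\notin I$, the restriction of $F_\rho/(1-g_\rho e^{-F_\rho})$ to $x_v$ is $1$ if $g_\rho=1$, and $0$ otherwise. So
\[
\nabla_IR(a)=\frac{e^{s(v_a)}}{|G_v|}\sum_{g\in G_v}\prod_\rho g_\rho^{-a_\rho},
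\]
and (iii) follows from the orthogonality of characters.

Suppose that $S\neq R$, and take $I$ maximal with $\Psi=\nabla_I(S-R)\neq0$. By (ii) and (iii) we have $|I|<n$, so some $0\neq m\in M$ is orthogonal to all rays in $I$. By maximality, $\Psi$ does not depend on the $a_\rho$ with $\rho\notin I$. Then (i) gives $(1-e^{-s(m)})\Psi=0$, a contradiction. Thus $S=R$.

Finally, let $D_{a'}$ be Cartier. Then $\prod_\rho g_\rho^{a'_\rho}=1$ for all $g\in G_\Sigma$, so
\[
\int_X e^{[D_{a'}]}\,\Todd_a(F)=R(a+a')=S(a+a')=\int_X e^{[D_{a'}]}\,\td_*^\bT([\cO_X(D_a)]).
\]
By \eqref{cramer}, these pairings determine the class.
\end{proof}

\subsection{Choices of coefficients}\label{special}
To specialize the theorems, one only needs the function $\mu_{\cF(D)}$. In the cases below it is given by the standard vanishing theorems of \cite[Ch.~9]{CLS}.

\begin{example}
For $\cF=\cO_X$, the function $\mu_{\cF(D)}$ is the indicator function of $P\cap M$. Theorem \ref{dilation} with $p=\Todd_0$ is then the formula of Brion-Vergne, and that of Khovanskii-Pukhlikov if $X$ is smooth. Theorem \ref{faces} gives the Cappell-Shaneson formula in the form stated in \cite{CMSS}:
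\[
\sum_{m\in P\cap M}f(m)=\sum_{E\preceq P}\int_E\big(p_E(\partial)f\big)(m)\,dm .
\]
The $p_E$ can be taken from any rewriting of $\Todd_0(F)$ in the form \eqref{expansion} by means of the relations of Subsection \ref{simple}. With $t_i$ replaced by $\partial_i$, these are the relations of the Cappell-Shaneson algebra \cite[Sect.~6]{KSW}.
\end{example}

\begin{example}
For $\cF=\omega_X$ and $\cF=\cO_{V_E}$, one gets the sums over the lattice points of $\Int(P)$ and of $E$, respectively. For $\cF=\cO_X(D'-D)$, with $D'$ a globally generated invariant Cartier divisor, one gets the sum over the lattice points of the polytope of $D'$. For $\sum_j[\widehat\Omega^j_X]\,y^j$, with $\widehat\Omega_X^j$ the sheaf of Zariski $j$-forms, one gets the weighted formulae, in which a lattice point in the relative interior of $E$ has weight $(1+y)^{\dim E}$. In all these cases Theorem \ref{faces} applies to non-simple polytopes as well.
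\end{example}

\end{document}
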